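\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[theo]{Remarks}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the stratification theorem\\ for $k$-folding map-germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-folding map-germ is a holomorphic germ of the form $(x,y)\mapsto(x,y^k,f(x,y))$. By classifying such germs, Pe\~nafort Sanchis and Tari showed that the $11$-jets of $f$ can be stratified so that each stratum of codimension $\le4$ consists of finitely determined germs of a single topological type. In this note we
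\begin{itemize}
\item prove this theorem for all $k\ge2$ with no classification, by counting dimensions in two linear subspaces of the jet space;
\item show that $11$ is optimal when $3\mid k$, and give a jet order, independent of $k$, that works in any prescribed codimension;
\item recover the topological normal forms on generic surfaces.
\end{itemize}
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of \cite{PT}. Fix an integer $k\ge2$. Restricting the map $(x,y,z)\mapsto(x,y^k,z)$ to the graph of a holomorphic germ $f\colon(\C^2,0)\to(\C,0)$ gives the \emph{$k$-folding map-germ in standard form}
\[
F_k(x,y)=(x,y^k,f(x,y)).
\]
Its singularities measure the symmetry of the graph under the reflection of order $k$ in the plane $y=0$. The case $k=2$ goes back to Bruce and Wilkinson \cite{Bruce,BW} and to Mond \cite{Mond}. For general $k$, Pe\~nafort Sanchis and Tari proved the following \cite[Theorem 1.1]{PT}.

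\begin{theo}\label{main}
Let $k\ge2$. The jet space $J^{11}(2,1)$ admits a stratification $\mathcal S_k$ with the following property. If $S$ is a stratum of codimension $\le4$, then the germs $F_k$ with $j^{11}f\in S$ are all finitely $\cA$-determined, and any two of them are topologically equivalent.
\end{theo}

The proof in \cite{PT}, which is the only one we know of, constructs the strata one at a time. It expands the branches of the double point curve to high order, separates cases according to the divisibility of $k$ by $2,3,4$ and $5$, and uses resultants to control coincidences among expressions in roots of unity.

Our proof does not identify any stratum. The Milnor number of the double point curve is expressed by colengths of ideals whose generators depend linearly on $f$. The $11$-jet determines such a colength as long as it is at most $9$, so we only have to show that the jets where it exceeds $9$ have codimension at least $5$. These jets form a \emph{cone}, and the codimension of a cone can be bounded below on any linear subspace. On the subspace $f=yA(x)+g(y)$ each colength is a product of two orders of vanishing, and the bound can be read off. A second subspace is needed for the cube roots of unity.

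We rely on the same two general theorems as \cite{PT}, stated below as Theorems \ref{MM} and \ref{BP}, and we use no result of \cite{PT} itself. Proposition \ref{mu} is due to \cite{PT}, and is generalised to reflection maps in \cite{BOPT}; we include a short proof. The splitting \eqref{split} is used in \cite{PT} for $k=3$. Estimating a codimension on a test family is a classical device, familiar from Tougeron's theorem that finite determinacy holds in general (see \cite{Wall}). What is new here is Proposition \ref{codim} and its use in place of the classification.

The note is organised as follows. We collect standard facts in \S\ref{prelim}, introduce the invariants in \S\ref{inv}, and prove Theorem \ref{main} in \S\ref{strat}. In \S\ref{generic}, which is not needed for Theorem \ref{main}, we also recover the normal forms of \cite[Theorem 1.2]{PT}. To state them, let $\zeta,\eta$ denote distinct $k$-th roots of unity different from $1$, as they do throughout, and put
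\[
\alpha_\zeta=\frac{(1+\zeta)^2}{4(1+\zeta+\zeta^2)},\qquad
\alpha_{\zeta\eta}=\frac{\zeta+\eta+\zeta\eta}{(1+\zeta+\eta)^2},\qquad
\rho(\alpha)=\frac1{\alpha^2}-\frac2\alpha+\frac{\bar\alpha}{\alpha}.
\]
The numbers $\alpha_\zeta$ and $\alpha_{\zeta\eta}$ are considered only when they are defined and non-zero.

\begin{theo}\label{list}
Let $k\ge3$. The germs in any stratum of $\mathcal S_k$ of codimension $\le4$ are topologically equivalent to $(x,y^k,f)$ for some $f$ in the list below. Every $k$-folding map-germ on a generic surface in $\R^3$ or $\C^3$ is finitely $\cA$-determined and has one of these topological types.
\[
\begin{array}{ll@{\qquad}ll}
{\bf M}_0& y & {\bf Q}_3& xy+y^4+y^5+y^6\\
{\bf M}_1& xy+y^2 & {\bf Q}_4& xy+y^4+y^6+y^8\\
{\bf M}_l& y^2+y^3+x^ly,\ \ l=2,3,4 & \widetilde{\bf Q}_4& xy+y^4+y^5+y^7\\
{\bf N}_l& y^2+x^2y+y^{2l-1},\ \ l=3,4 & {\bf R}_4& xy+y^5+y^6+y^7\\
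{\bf O}_4& y^2+x^3y+xy^3 & {\bf U}_3& x^2y+2xy^2+y^3+y^4\\
{\bf P}_l& xy+y^3+y^{3l-1},\ \ l=2,3,4 & {\bf U}_4& x^2y+2xy^2+y^3+y^7\\
{\bf X}_4& xy^2+y^3+x^3y+y^4 & {\bf Y}_4& x^2y-xy^2+y^4+y^5\\
\widetilde{\bf W}_4& x^2y+y^3+y^4+y^5\\
{\bf V}_4^\alpha&\multicolumn{3}{l}{x^2y+xy^2+\alpha y^3+(1-\rho(\alpha))x^3y+y^4,\ \ \alpha=\alpha_{\zeta\eta}}\\
{\bf W}_4^\alpha&\multicolumn{3}{l}{x^2y+xy^2+\alpha y^3+4x^2y^2+y^4,\ \ \alpha=\alpha_\zeta}
\end{array}
\]
\end{theo}

This is the list of \cite{PT}, with one misprint corrected (Remarks \ref{last}). We do not revisit the tables of equations of the strata in \cite{PT}, nor their geometric interpretation.

\section{Preliminaries}\label{prelim}

Let $\cO_n$ be the ring of holomorphic function germs on $(\C^n,0)$ and $\m$ the maximal ideal of $\cO_2$. We write $f=\sum a_{qs}x^{q-s}y^s$, and identify $J=J^{11}(2,1)$ with the vector space of polynomials of degree $\le11$ without constant term. The germ $F_k$ is an immersion unless $j^{11}f$ lies in the hyperplane
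\[
\Sigma=\{a_{11}=0\}\subset J.
\]
Two map-germs are \emph{topologically equivalent} if they differ by homeomorphism germs of the source and target.

\subsection{Singularities of map-germs}

For $f\in\cO_2$ let $f[y,y']=(f(x,y')-f(x,y))/(y'-y)\in\cO_3$. The \emph{double point curve} $\cD\subset(\C^2,0)$ of a finite germ $(x,g,f)$ is defined by the $0$-th Fitting ideal of the $\cO_2$-module $\cO_3/\langle g[y,y'],f[y,y']\rangle$.

\begin{theo}[\cite{MM}; {\cite[Corollary 3.5]{MNP}}]\label{MM}
A finite, generically one-to-one germ $(\C^2,0)\to(\C^3,0)$ is finitely $\cA$-determined if and only if $\cD$ is a reduced curve, that is, $\mu(\cD)<\infty$.
\end{theo}

\begin{theo}[{\cite[Corollary 40]{BP}}; see also \cite{CHR}]\label{BP}
A holomorphic one-parameter family of finitely $\cA$-determined germs $(\C^2,0)\to(\C^3,0)$ with $\mu(\cD)$ constant is locally topologically trivial. In particular, nearby members are topologically equivalent.
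\end{theo}

\subsection{Codimension of cones}

\begin{lem}\label{cone}
Let $B\subset J$ be a Zariski closed set stable under multiplication by scalars, and let $L\subset J$ be a linear subspace. Then
$\operatorname{codim}_JB\ge\operatorname{codim}_L(B\cap L)$.
\end{lem}

\begin{proof}
Each irreducible component $Z$ of $B$ is closed and stable under the connected group $\C^*$, so it contains $0$. Hence $Z\cap L\neq\emptyset$. As $L$ is cut out by $\operatorname{codim}_JL$ equations, $\dim(Z\cap L)\ge\dim Z-\operatorname{codim}_JL$.
\end{proof}

\section{Topological invariants}\label{inv}

\subsection{The double point curve}

Consider the divided differences
\[
\lambda_\zeta=f[y,\zeta y],\qquad
\tau_{\zeta\eta}=\frac{\lambda_\zeta-\lambda_\eta}{(\zeta-\eta)y}.
\]
They are linear in $f$. A monomial $x^iy^s$ of $f$ contributes $\vartheta_sx^iy^{s-1}$ to $\lambda_\zeta$ and $h_{s-2}x^iy^{s-2}$ to $\tau_{\zeta\eta}$, where $\vartheta_0=h_{-1}=h_{-2}=0$ and
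\[
\vartheta_s=1+\zeta+\dots+\zeta^{s-1},\qquad
\sum_{m\ge0}h_mt^m=\frac1{(1-t)(1-\zeta t)(1-\eta t)}.
\]

\begin{lem}\label{gaps}
No two consecutive $\vartheta_s$ vanish, and no three consecutive $h_m$ with $m\ge0$ vanish. Moreover $h_0=1$, and $h_1\ne0$ unless $1,\zeta,\eta$ are the cube roots of unity.
\end{lem}

\begin{proof}
We have $\vartheta_{s+1}-\vartheta_s=\zeta^s\neq0$. The $h_m$ satisfy a linear recurrence of order three, so three consecutive zeros would make their generating function a polynomial. Finally $h_1=1+\zeta+\eta$, and three unit vectors with sum zero form an equilateral triangle.
\end{proof}

We call the following numbers, for all $\zeta$ and $\eta$, the \emph{basic invariants} of $f$:
\[
c=\dim\frac{\cO_2}{\langle y,\partial_yf\rangle},\qquad
\mu_\zeta=\dim\frac{\cO_2}{\langle\partial_x\lambda_\zeta,\partial_y\lambda_\zeta\rangle},\qquad
T_{\zeta\eta}=\dim\frac{\cO_2}{\langle\lambda_\zeta,\tau_{\zeta\eta}\rangle}.
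\]

\begin{prop}\label{mu}
If $a_{11}=0$ and the basic invariants are finite, then $F_k$ is finitely $\cA$-determined and
\[
\mu(\cD)=\sum_\zeta\mu_\zeta+2\sum_{\{\zeta,\eta\}}(c+T_{\zeta\eta})-k+2.
\]
\end{prop}

\begin{proof}
Let $\xi=e^{2\pi i/k}$. The divided difference of $y^k$ is $\prod_{j=1}^{k-1}(y'-\xi^jy)$. The quotient of $\cO_3$ by it is a free $\cO_2$-module with basis
\[
e_r=(y'-\xi y)\cdots(y'-\xi^{r-1}y),\qquad 1\le r\le k-1,
\]
where $e_1=1$. Since $f[y,y']\equiv\lambda_{\xi^r}$ modulo $y'-\xi^ry$, multiplication by $f[y,y']$ is triangular in this basis, with diagonal entries $\lambda_{\xi^r}$. So $\cD$ has equation $\prod_\zeta\lambda_\zeta=0$.

Each $\lambda_\zeta$ vanishes at $0$ and is reduced. As $\lambda_\zeta(x,0)=\partial_yf(x,0)$ and $\langle\lambda_\zeta,\lambda_\eta\rangle=\langle\lambda_\zeta,y\tau_{\zeta\eta}\rangle$, the intersection number of $\lambda_\zeta$ and $\lambda_\eta$ is $c+T_{\zeta\eta}<\infty$. Thus $\cD$ is a reduced curve. The finite germ $F_k$ is one-to-one off $\cD$, so Theorem \ref{MM} applies. The formula follows from the rule $\mu(X\cup Y)=\mu(X)+\mu(Y)+2X\cdot Y-1$ for plane curves.
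\end{proof}

\subsection{Topological triviality}

\begin{lem}\label{jets}
Let $\nu$ be a basic invariant. Then $\min(\nu,10)$ depends only on $j^{11}f$, and $\{\nu\ge n\}$ is Zariski closed in $J$ for each $n\le10$.
\end{lem}

\begin{proof}
Let $I$ be the ideal defining $\nu$ and put $\nu'=\dim\cO_2/(I+\m^{10})\le\nu$. If $\nu'\le9$, the ten inclusions $I+\m^{i}\supset I+\m^{i+1}$, $0\le i\le9$, cannot all be strict. Nakayama's lemma then gives $\m^9\subset I$, so $\nu=\nu'$. Hence $\min(\nu,10)=\min(\nu',10)$. Modulo $\m^{10}$, the generators of $I$ depend only on $j^{11}f$, and do so polynomially. So $\nu'$ is the corank of a matrix whose entries are polynomial functions on $J$.
\end{proof}

\begin{cor}\label{trivial}
Let $S\subset\Sigma$ be a connected complex submanifold on which every basic invariant is constant and at most $9$. Then the germs $F_k$ with $j^{11}f\in S$ are finitely $\cA$-determined and pairwise topologically equivalent.
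\end{cor}

\begin{proof}
By Lemma \ref{jets} and Proposition \ref{mu}, these germs are finitely determined and have the same $\mu(\cD)$. Apply Theorem \ref{BP} along the line $j^{11}f+t(f-j^{11}f)$, $t\in\C$, and along holomorphic discs in $S$. Any two points of $S$ are joined by a chain of such discs.
\end{proof}

\section{The jet space stratification}\label{strat}

\begin{prop}\label{codim}
For every basic invariant $\nu$, the set $B_\nu=\{f\in\Sigma:\nu\ge10\}$ has codimension at least $5$ in $J$.
\end{prop}

\begin{proof}
The set $B_c$ is a linear subspace of codimension $10$, so let $\nu$ be $\mu_\zeta$ or $T_{\zeta\eta}$. The set $B_\nu$ is closed by Lemma \ref{jets}, and it is stable under multiplication by scalars. By Lemma \ref{cone}, it is enough to find a linear subspace of $J$ in which it has codimension at least $5$.

\smallskip
\emph{The first subspace.} Let $L$ consist of the jets
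\[
f=yA(x)+g(y),\qquad \deg A\le10,\qquad g=\sum_{m=0}^9g_my^{m+2}.
\]
On $L$ we have $c=\ord A$, $\partial_x\lambda_\zeta=A'(x)$ and
\[
\partial_y\lambda_\zeta=P(y)=\sum_m(m+1)\vartheta_{m+2}\,g_my^m,\qquad
\tau_{\zeta\eta}=Q(y)=\sum_mh_mg_my^m .
\]
Therefore, for $1\le c<\infty$,
\begin{equation}\label{product}
\mu_\zeta=(c-1)\ord P,\qquad T_{\zeta\eta}=c\,\ord Q,
\end{equation}
where $\mu_\zeta=0$ if $c=1$. Prescribing $c$ imposes $c$ conditions on $A$. So we may assume $1\le c\le4$, and must find $5-c$ independent conditions on $g$.

Let $2\le n\le10$. By Lemma \ref{gaps}, the inequality $\ord P\ge n$ forces at least $\lfloor n/2\rfloor$ of the $g_m$ to vanish. If $h_1\neq0$, the inequality $\ord Q\ge n$ forces at least $2+\lfloor(n-2)/3\rfloor$ of them to vanish. With \eqref{product} this gives the following table.
\[
\begin{array}{l|cccc}
c&1&2&3&4\\ \hline
\mu_\zeta\ge10\text{ requires }\ord P\ge&\text{impossible}&10&5&4\\
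\text{conditions on $g$, at least}&&5&2&2\\ \hline
T_{\zeta\eta}\ge10\text{ requires }\ord Q\ge&10&5&4&3\\
\text{conditions on $g$, at least}&4&3&2&2
\end{array}
\]
There are always at least $5-c$ conditions. This settles all cases except $\nu=T_{\zeta\eta}$ with $1,\zeta,\eta$ the cube roots of unity.

\smallskip
\emph{The second subspace.} In the remaining case write
\begin{equation}\label{split}
f=f_0(x,u)+yf_1(x,u)+y^2f_2(x,u),\qquad u=y^3.
\end{equation}
Then $\lambda_\zeta=f_1+(1+\zeta)yf_2$ and $\tau_{\zeta\eta}=f_2$, so
\begin{equation}\label{three}
T_{\zeta\eta}=3\dim\C\{x,u\}/\langle f_1,f_2\rangle .
\end{equation}
Let $L'$ be the space of those $f$ with $f_0=0$ and with $f_1,f_2$ polynomials of degree $\le3$ in $x,u$. It lies in $J$, because $y^2u^3=y^{11}$. On $B_\nu\cap L'$, the germs $f_1$ and $f_2$ vanish at $0$ and have intersection number at least $4$.

For both to be singular is $6$ conditions. Otherwise one of them, say $f_1$, defines a smooth curve, on which $t=x$ or $t=u$ is a local parameter. The vanishing of $f_1(0)$ is one condition. For fixed $f_1$, the germ $f_2$ must vanish to order $4$ on the curve. This is $4$ independent linear conditions, since $1,t,t^2,t^3$ are among the possible $f_2$. So $B_\nu\cap L'$ has codimension at least $5$ in $L'$.
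\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the finitely many algebraic sets $\Sigma$ and $\Sigma\cap\{\nu\ge n\}$, where $\nu$ is a basic invariant and $n\le10$. Let $\mathcal S_k$ be an algebraic Whitney stratification of $J$, with connected strata, in which each of these sets is a union of strata. Let $S$ be a stratum of codimension $\le4$.

If $S$ misses $\Sigma$, its germs are immersions and there is nothing to prove. Otherwise $S\subset\Sigma$. By Proposition \ref{codim}, $S$ is contained in no $B_\nu$, and so it meets none. Thus every basic invariant is constant and at most $9$ on $S$, and Corollary \ref{trivial} applies.
\end{proof}

\begin{rems}
1. \emph{If $3\mid k$, the order $11$ cannot be replaced by $10$.} In the notation \eqref{split}, suppose that $a_{11}=0\neq a_{21}$, and let $x=\gamma(u)$ be the curve $f_1=0$. The $10$-jets which also satisfy $f_2(\gamma(u),u)=O(u^3)$ form a set of codimension $4$. Subtracting $y^2f_2(\gamma(y^3),y^3)\in\m^{11}$ from $f$ keeps the $10$-jet and gives $\lambda_\zeta$ and $\lambda_\eta$ a common factor. So each of these jets has a representative which is not finitely determined.

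2. \emph{For any $n\ge2$, Theorem \ref{main} holds for strata of codimension $\le n$ in $J^{N+2}(2,1)$, where $N=3\lfloor n^2/4\rfloor$.} Lemma \ref{jets} holds with $N+1,N+2$ in place of $10,11$. By Lemma \ref{gaps}, outside a subset of codimension $n+1$ of the subspace $L$ of $J^{N+2}(2,1)$ we have $c\le n$, $\ord P\le2(n-c)+1$ and $\ord Q\le3(n-c)$. By \eqref{product}, all basic invariants are then at most $N$, and the rest of the proof is unchanged. The second subspace serves only to lower the order from $14$ to $11$ when $n=4$.
\end{rems}

\section{Generic singularities}\label{generic}

We now prove Theorem \ref{list}, following the division into branches of \cite{PT}. Let $Z\subset\Sigma$ be a smooth irreducible locally closed set. Call $f_*\in Z$ a \emph{model} for $Z$ if each basic invariant takes its minimum on $Z$ at $f_*$, and this minimum is at most $9$. By Lemma \ref{jets}, the jets in $Z$ with the same invariants as $f_*$ form a dense Zariski open set $Z^\circ$. By Corollary \ref{trivial}, they all have the topological type of $f_*$.

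We shall cover $\Sigma$, up to codimension $5$ in $J$, by such sets $Z^\circ$ with models in the list. Once $Z$ has codimension $4$, the set $Z\setminus Z^\circ$ can be ignored. Statements about a root of unity are void if it is not a $k$-th root. Part (1) of the next lemma is equivalent to a lemma of \cite{PT}, where it has a different proof.

\begin{lem}\label{roots}
{\rm(1)} $h_m=0$ if and only if $\zeta^d=\eta^d=1$ for $d=m+1$ or $d=m+2$.

{\rm(2)} $T_{\zeta\eta}$ depends only on the triangle $\{1,\zeta,\eta\}$ up to rotation.
\end{lem}

\begin{proof}
(1) The number $h_m$ is the second divided difference of $Y^{m+2}$ at $1,\zeta,\eta$. It vanishes if and only if $Y^{m+2}=aY+b$ at these points for some $a,b$. In that case $|aY+b|=1$, so $\operatorname{Re}(a\bar bY)$ is constant on three non-collinear points, and $ab=0$. Thus $Y^{m+1}$ or $Y^{m+2}$ is constant on the triangle. The converse is clear.

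(2) The polynomial of degree $\le2$ interpolating $f(x,Y)$ at $Y=y,\zeta y,\eta y$ is
\[
f+\lambda_\zeta(Y-y)+\tau_{\zeta\eta}(Y-y)(Y-\zeta y).
\]
Its coefficients of $Y$ and $Y^2$ generate $\langle\lambda_\zeta,\tau_{\zeta\eta}\rangle$. They are symmetric in the three nodes, and rotating the triangle only rescales $y$.
\end{proof}

\subsection{Branches 1 and 2: $a_{22}\neq0$}

Here $T_{\zeta\eta}=0$, and $\mu_\zeta=0$ for $\zeta\neq-1$. The set $\{c=l\}$ has codimension $l$, so let $l\le4$. We have $\lambda_{-1}=p(x,y^2)$, where $p(x,v)=a_{21}x+a_{33}v+\cdots$ and $\ord p(x,0)=l$. If $l=1$ or $a_{33}\ne0$, then $\mu_{-1}=l-1$ and the model is ${\bf M}_l$. It remains to consider $k$ even, $a_{33}=0$ and $l=2,3$.

If $l=2$, the Morse lemma with a parameter gives $p=X^2+R(v)$, so $\mu_{-1}=2\ord R-1$. The critical value $R(v)$ equals $p(0,v)$ plus a series not involving the $a_{ss}$. Hence $\ord R=2$ and $\ord R=3$ define smooth irreducible sets of codimension $3$ and $4$, with models ${\bf N}_3$ and ${\bf N}_4$, while $\ord R\ge4$ has codimension $5$.

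If $l=3$, the codimension is $4$ and $\lambda_{-1}\in\m^3$, so $\mu_{-1}\ge4$. Equality holds for ${\bf O}_4$.

\subsection{Branch 3: $a_{22}=0$, $a_{21}\neq0$}

Here $c=1$ and $\mu_\zeta=0$. The curve $\lambda_\zeta=0$ is a graph $x=\gamma(y)$ with $\ord\gamma=\ord\lambda_\zeta(0,y)$, and $T_{\zeta\eta}$ is the order of $\tau_{\zeta\eta}(\gamma(y),y)=\sum t_my^m$. The difference $t_m-h_ma_{m+2,m+2}$ involves no $a_{ss}$ with $s\ge m+2$. So, when $h_m\ne0$, the equation $t_m=0$ can be solved for $a_{m+2,m+2}$.

Fixing $r=\ord f(0,y)\ge3$ gives codimension $r-1$, so let $r\le5$. Then $T_{\zeta\eta}=r-2$ unless $h_{r-2}=0$, that is, unless $\zeta^d=\eta^d=1$ with $d\in\{r-1,r\}$, $d\ge3$. For such a pair write $T^{(d)}=T_{\zeta\eta}$. As $\vartheta_d=h_{d-2}=h_{d-1}=0$, we have $T^{(d)}\ge d$. By \eqref{three}, $T^{(3)}$ is a multiple of $3$. By Lemma \ref{roots}(2), $T^{(4)}$ does not depend on the pair. The invariants of the models are given by \eqref{product} and Lemma \ref{roots}(1).

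\begin{itemize}
\item $r=3$. For $d=3$ we have $h_3=h_6=h_9=1$. So $T^{(3)}=3,6,9$ on smooth irreducible sets of codimension $2,3,4$, with models ${\bf P}_2,{\bf P}_3,{\bf P}_4$, and $T^{(3)}>9$ has codimension $5$. If $3\nmid k$, then ${\bf P}_2$ is a model for the whole set.
\item $r=4$. The model ${\bf Q}_3$ has $(T^{(3)},T^{(4)})=(3,4)$. These values increase exactly on the smooth irreducible hypersurfaces $t_3=0$ (for $d=3$) and $t_4=0$ (for $d=4$). Their models are ${\bf Q}_4$ and $\widetilde{\bf Q}_4$, with values $(6,4)$ and $(3,5)$.
\item $r=5$. The model is ${\bf R}_4$, which has $T^{(4)}=4$ and $T^{(5)}=5$.
\end{itemize}

\subsection{Branch 4: $a_{21}=a_{22}=0$}

This is a linear space $Z$ of codimension $3$. Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of $1,\zeta,\eta$, so that $\sigma_2=\sigma_3\bar\sigma_1$. We have
\[
\lambda_\zeta=a_{31}x^2+\vartheta_2a_{32}xy+\vartheta_3a_{33}y^2+O(3),\qquad
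\tau_{\zeta\eta}=a_{32}x+\sigma_1a_{33}y+O(2).
\]
Writing $T^{(3)}$ for $T_{\zeta\eta}$ when $\sigma_1=0$, and using \eqref{three}, we get
\[
\begin{array}{lll}
c\ge2,&\text{with equality iff}&a_{31}\neq0,\\
\mu_\zeta\ge1,&\text{with equality iff}&\vartheta_2^2a_{32}^2\neq4\vartheta_3a_{31}a_{33},\\
T_{\zeta\eta}\ge2\ \ (\sigma_1\ne0),&\text{with equality iff}&a_{33}(\sigma_1^2a_{31}a_{33}-\sigma_2a_{32}^2)\neq0,\\
T^{(3)}\ge3,&\text{with equality iff}&a_{32}a_{44}\neq0.
\end{array}
\]
Now $\alpha_\zeta\neq1/4$ and $|\alpha_{\zeta\eta}|=1/|\sigma_1|>1/4$, so ${\bf U}_3$ is a model for $Z$. The set $Z\setminus Z^\circ$ lies in the hypersurfaces (i)--(v) below. In each case, the invariants that we do not mention take their minimal values on the proposed model, by the four criteria above.

\smallskip
(i) $a_{31}=0$. Then $c\ge3$ and $\mu_{-1}\ge2$. Equality holds for ${\bf X}_4$, where $\lambda_{-1}=x^3+y^2$.

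\smallskip
(ii) $a_{44}=0$ and $3\mid k$. Then $T^{(3)}\ge6$. Equality holds for ${\bf U}_4$, where $f_1=x^2+u^2$ and $f_2=2x$.

\smallskip
(iii) $a_{32}=0$ and $3\mid k$. Then $T^{(3)}\ge6$, and $\mu_\zeta\ge2$ when $\zeta^3=1$. By \eqref{product}, equality holds for $\widetilde{\bf W}_4$.

\smallskip
(iv) $a_{33}=0$, where we may assume $a_{32}\ne0$. Then $\lambda_{-1}=p(x,y^2)$ with $p$ singular, so $\mu_{-1}\ge3$. Equality holds for ${\bf Y}_4$, where $\lambda_{-1}=x^2+y^4$. The curve $\tau_{\zeta\eta}=0$ is $x=-h_2a_{44}y^2/a_{32}+O(3)$, and on it
\[
\lambda_\zeta=a_{44}(\vartheta_4-\vartheta_2h_2)y^3+O(4)=-a_{44}(1+\zeta)(1+\eta)(\zeta+\eta)y^3+O(4).
\]
So $T_{\zeta\eta}\ge3$, with equality for ${\bf Y}_4$, unless two vertices of the triangle are opposite. In that case $T_{\zeta\eta}\ge4$, and by Lemma \ref{roots}(2) we may take $\zeta=-1$. For ${\bf Y}_4$, the restriction of $\lambda_{-1}$ is then $((1+\eta^2)^2+1)y^4+O(5)$. It has order $4$, because $|-1\pm i|\neq1$.

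\smallskip
(v) $a_{31}a_{33}=\alpha a_{32}^2\ne0$, where $\alpha$ is one of the $\alpha_\zeta$ or $\alpha_{\zeta\eta}$. Then $\mu_\zeta\ge2$ whenever $\alpha_\zeta=\alpha$, and $T_{\zeta\eta}\ge3$ whenever $\alpha_{\zeta\eta}=\alpha$. Consider
\[
f=x^2y+xy^2+\alpha y^3+bx^3y+b'x^2y^2+y^4 .
\]
If $\alpha_\zeta=\alpha$, then $\lambda_\zeta=(x+\vartheta_2y/2)^2+bx^3+b'\vartheta_2x^2y+\vartheta_4y^3$. So $\mu_\zeta=2$ if and only if
\begin{equation}\label{W}
(2b'-b)\vartheta_2^3+8\vartheta_4\neq0 .
\end{equation}
If $\alpha_{\zeta\eta}=\alpha$, the two generators in the proof of Lemma \ref{roots}(2) are
\[
x^2-\alpha\sigma_2y^2+bx^3+(\sigma_3-\sigma_1\sigma_2)y^3,\qquad
x+\alpha\sigma_1y+b'x^2+(\sigma_1^2-\sigma_2)y^2 .
\]
Use $\sigma_2=\alpha\sigma_1^2$ and $\sigma_3/(\alpha\sigma_1)^3=\bar\alpha/\alpha$. On the zero set of the second generator, the first becomes $(\alpha\sigma_1)^3(2b'-b+\rho(\alpha))y^3+O(4)$. So $T_{\zeta\eta}=3$ if and only if
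\begin{equation}\label{V}
2b'-b+\rho(\alpha)\neq0 .
\end{equation}

Suppose that $\alpha$ is one of the $\alpha_\zeta$, and take $(b,b')=(0,4)$. The left side of \eqref{W} is $16\vartheta_2\vartheta_3\neq0$. As $\alpha$ is real, the left side of \eqref{V} is $8+(\alpha^{-1}-1)^2\ne0$. So ${\bf W}_4^\alpha$ is a model.

Otherwise only \eqref{V} is needed. Take $(b,b')=(1-\rho(\alpha),0)$ and put $w=1/\alpha$. If \eqref{V} fails, then $2\rho(\alpha)=1$, that is, $w-2+1/\bar w-1/(2w)=0$. Taking imaginary parts shows that $w$ is real, and then $(w-1)^2=1/2$. This is impossible, since $w=\pm|\sigma_1|$ is an algebraic integer. So ${\bf V}_4^\alpha$ is a model.

\subsection{Proof of Theorem \ref{list}}

Let $E\subset\Sigma$ be the Zariski closure of the set of jets having a representative which is not finitely determined or is not of a listed type. We have shown that $E$ has codimension at least $5$ in $J$. A stratum of codimension $\le4$ therefore contains a jet outside $E$, and the first assertion follows from Theorem \ref{main}.

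The second assertion is the usual transversality argument, as in \cite{Bruce,PT}. For a real surface one complexifies a jet of order at least $11$, and for a complex surface genericity refers to local embeddings. Folding $M$ at $p$ in a plane $\pi\ni p$ gives an immersion unless the normal to $\pi$ is tangent to $M$. In that case we take this normal as the $y$-axis, and obtain the standard form with $f$ a Monge form of $M$, so $a_{10}=a_{11}=0$.

The set $E$ is invariant under rescaling the three axes and under adding multiples of $x$ to $f$. It thus has codimension at least $4$ among Monge jets, and so do its real points among real Monge jets. Letting the tangent direction of the $y$-axis vary lowers the codimension by at most one. As $3>\dim M$, Thom's transversality theorem shows that the jets of a generic surface avoid the resulting set.\qed

\begin{rems}\label{last}
1. In the arXiv version of \cite{PT}, the last term of ${\bf U}_4$ is $y^8$ in Theorem 1.2 and $y^7$ in \S4. The latter is correct, since $y^8$ gives $T^{(3)}=12$.

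2. The numbers $\alpha_\zeta$ and $\alpha_{\zeta\eta}$ can coincide. When $12\mid k$, the value $1/2$ arises from $\zeta=i$ and from the pair $e^{\pm\pi i/3}$. The germ ${\bf V}_4^{1/2}$ is then not finitely determined, because its $\lambda_i$ is a square. This does not affect Theorem \ref{list}, as the corresponding stratum has the model ${\bf W}_4^{1/2}$.
\end{rems}

\begin{thebibliography}{99}

\bibitem{BOPT} J. R. Borges Zampiva, B. Or\'efice-Okamoto, G. Pe\~nafort Sanchis and J. N. Tomazella, Double points and image of reflection maps. arXiv:2312.06792.

\bibitem{Bruce} J. W. Bruce, Projections and reflections of generic surfaces in $\R^3$. \emph{Math. Scand.} 54 (1984), 262--278.

\bibitem{BW} J. W. Bruce and T. C. Wilkinson, Folding maps and focal sets. In \emph{Singularity theory and its applications, Part I}, Lecture Notes in Math. 1462, Springer, 1991, 63--72.

\bibitem{CHR} R. Callejas-Bedregal, K. Houston and M. A. S. Ruas, Topological triviality of families of singular surfaces. arXiv:math/0611699.

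\bibitem{BP} J. Fern\'andez de Bobadilla and M. Pe Pereira, Equisingularity at the normalisation. \emph{J. Topol.} 1 (2008), 879--909.

\bibitem{MM} W. L. Marar and D. Mond, Multiple point schemes for corank 1 maps. \emph{J. London Math. Soc.} (2) 39 (1989), 553--567.

\bibitem{MNP} W. L. Marar, J. J. Nu\~no-Ballesteros and G. Pe\~nafort-Sanchis, Double point curves for corank 2 map germs from $\C^2$ to $\C^3$. \emph{Topology Appl.} 159 (2012), 526--536.

\bibitem{Mond} D. Mond, On the classification of germs of maps from $\R^2$ to $\R^3$. \emph{Proc. London Math. Soc.} (3) 50 (1985), 333--369.

\bibitem{PT} G. Pe\~nafort Sanchis and F. Tari, On $k$-folding map-germs and hidden symmetries of surfaces in the Euclidean 3-space. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, published online 2023. Our references are to arXiv:2102.06308.

\bibitem{Wall} C. T. C. Wall, Finite determinacy of smooth map-germs. \emph{Bull. London Math. Soc.} 13 (1981), 481--539.

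\end{thebibliography}

\end{document}
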